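# The Rabi spectral zeta function at strong coupling: complete expansion, exact domain of convergence, and uniform eigenvalue asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiroshima and Shirai proved that the spectral zeta function of the quantum Rabi model tends to a sum of Hurwitz zeta functions as the coupling $g\to\infty$, for $\Re s>1$. We obtain its complete asymptotic expansion at every $s\in\mathbb C$, for every level splitting and bias. In particular, the limit formula holds if and only if $\Re s>-1$. For the unbiased model we also prove an eigenvalue expansion that is uniform in the coupling and the level index. It shows that the whole spectrum converges uniformly, at the exact rate $g^{-2/3}$.

## 1. Introduction

Let $N=a^\dagger a$ be the number operator, with orthonormal eigenbasis $(e_n)_{n\ge0}$. On $\mathbb C^2\otimes L^2(\mathbb R)$ consider the shifted Rabi Hamiltonian
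$$H=N+g\sigma_x(a+a^\dagger)+\Delta\sigma_z+\varepsilon\sigma_x+g^2,\qquad \Delta>0,\quad \varepsilon\in\mathbb R .$$
Conjugation by $(-1)^N$ changes the sign of $g$, so we take $g>0$. Put
$$\lambda=4g^2,\qquad \zeta_g(s)=\operatorname{Tr}(H+\tau)^{-s},\qquad \zeta_\infty(s)=\zeta(s,\tau+\varepsilon)+\zeta(s,\tau-\varepsilon),$$
where $\zeta(s,\cdot)$ is the Hurwitz zeta function.

When $\varepsilon=0$, $H$ commutes with the parity $\Pi=\sigma_z(-1)^N$. We write $E_0^\pm\le E_1^\pm\le\cdots$ and $\zeta_g^\pm$ for the eigenvalues and the zeta function of $H$ on $\{\Pi=\pm1\}$.

### Known results

* Hiroshima and Shirai [HS, §§3.1, 3.3] proved $\zeta_g(s)\to\zeta_\infty(s)$ for $\Re s>1$ and $\tau>\Delta+|\varepsilon|$, together with the parity version. Reyes-Bustos and Wakayama [RW1] obtained these limits from their formula for the partition function. Neither limit theorem gives a rate.
* Meromorphic continuation at fixed $g$, and the values at negative integers, are treated in [Su, RW2, R].
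* Section 3.4 of the arXiv version of [HS] asserts that the limit holds for all $s\neq1$. The argument passes from convergence of Taylor coefficients to convergence of Taylor series without a uniform bound. Corollary 2 shows that the assertion is false.
* For each fixed $n$, $E_n^\pm\to n$ [HS, §3.2]. See [Hi] for norm resolvent convergence.
* For fixed $g$ and every $\delta>0$, Boutet de Monvel and Zielinski [BZ] proved
$$E_n^\pm=n\pm(-1)^n\Delta\,\frac{\cos(4g\sqrt n-\pi/4)}{\sqrt{2\pi g}\;n^{1/4}}+O(n^{-1/2+\delta}).\tag{1}$$

The recent paper [LLSB] still treats the last two results as separate limits.

### New results

**Theorem 1.** Let $\Delta>0$ and $\tau>|\varepsilon|$. For large $g$ we have $H+\tau>0$, and $\zeta_g-\zeta_\infty$ extends to an entire function. As $g\to\infty$,
$$\zeta_g(s)-\zeta_\infty(s)\ \sim\ \sum_{k\ge1}A_k(s)\lambda^{-k}+\sum_{j\ge0}B_j(s)\lambda^{-s-1-j}.\tag{2}$$
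The coefficients are independent of $g$. They are holomorphic except for at most simple poles at positive integers.

The meaning of (2) is as follows. For compact $S\subset\mathbb C\setminus\{1,2,\dots\}$, $M\geq1$ and all sufficiently large $J$, the terms with $k<M$ and $j<J$ leave an error $O(\lambda^{-M})$, uniformly on $S$. At a positive integer the same holds with each term replaced by the constant term of its Laurent series; this produces factors $\log\lambda$.

Each $B_j/B_0$ is a rational function, and
$$\begin{aligned}
A_1&=\Delta^2s\,\zeta_\infty(s+1),\\
A_2&=\Delta^2s\,[\,2\zeta_\infty(s)+(1-2\tau)\zeta_\infty(s+1)\,]+\tfrac12\Delta^4s(s+1)\zeta_\infty(s+2),\\
B_0&=-2\Delta^2\,\frac{\Gamma(1-s)^2}{\Gamma(1-2s)},\qquad B_1=(1-2\tau)(2s+1)B_0 .
\end{aligned}$$

If $\varepsilon=0$, there are polynomials $c_j$, with $c_0(s)=-\Delta s$, such that locally uniformly on $\mathbb C$
$$\zeta_g^+(s)-\zeta_g^-(s)\sim\sum_{j\ge0}c_j(s)\,g^{-2s-2-2j}.\tag{3}$$

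**Corollary 2.** Under the same hypotheses:

(a) $\zeta_g-\zeta_\infty\to0$ locally uniformly on $\Re s>-1$. If $\varepsilon=0$, the same holds for $\zeta_g^\pm-\zeta(\cdot,\tau)$. For $\Re s>0$ we have $\lambda(\zeta_g-\zeta_\infty)(s)\to A_1(s)$.

(b) The limit $\zeta_g(s)\to\zeta_\infty(s)$ fails at every $s$ with $\Re s\le-1$. There $B_0(s)\ne0$, and the difference is $B_0(s)\lambda^{-s-1}(1+O(\lambda^{-1}))$.

(c) The regularized determinant, defined by $\log\det(H+\tau)=-\zeta_g'(0)$, satisfies
$$\log\det(H+\tau)=\log\frac{2\pi}{\Gamma(\tau+\varepsilon)\Gamma(\tau-\varepsilon)}-\frac{\Delta^2}{\lambda}\Big(2\log\lambda-\sum_\pm\frac{\Gamma'}{\Gamma}(\tau\pm\varepsilon)\Big)+O\Big(\frac{\log\lambda}{\lambda^2}\Big).$$

For the eigenvalues, put $\ell_z(x)=e^{-x/2}\,{}_1F_1(-z;1;x)$ and $\dot\ell_z=\partial_z\ell_z$. Thus $\ell_n(x)=e^{-x/2}L_n(x)$, with $L_n$ the Laguerre polynomial. Define
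$$\mu=|n-g^2|+g^{2/3},\qquad \rho=g\sqrt\mu\ \ge g^{4/3}.$$

**Theorem 3.** Let $\varepsilon=0$ and fix $\Delta,g_0>0$. Uniformly in $n\ge0$ and $g\ge g_0$,
$$E_n^\pm=n\pm(-1)^n\Delta\,\ell_n(\lambda)+\Delta^2\ell_n(\lambda)\dot\ell_n(\lambda)+O\big(\rho^{-3/2}\log^2(2+\rho)\big).$$
Moreover $\ell_n(\lambda)=O(\rho^{-1/2})$ and $\ell_n(\lambda)\dot\ell_n(\lambda)=O(\rho^{-1}\log(2+\rho))$.

The first two terms form the adiabatic approximation of the physics literature [IGMS]. No smallness of $\Delta$ is assumed here.

**Corollary 4.** Let $\varepsilon=0$ and $\Delta>0$.

(a) With $\operatorname{Ai}$ the Airy function,
$$\lim_{g\to\infty}g^{2/3}\sup_{n\ge0}|E_n^\pm-n|=2^{-1/3}\Delta\max_{\mathbb R}|\operatorname{Ai}|.$$

(b) For fixed $g>0$, formula (1) holds with remainder $O(n^{-3/4}\log^2n)$.

We write $\langle t\rangle=1+|t|$. The constants $C,c>0$ may depend on the fixed parameters and on the order of an expansion.

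## 2. The heat trace as a function of two variables

Let $\mathcal S_k$ be the set of step functions $\sigma:[0,1]\to\{\pm1\}$ with $k$ jumps. Give it counting measure in $\sigma(0)$ and Lebesgue measure in the ordered jump times. Its mass is $2/k!$. For $\theta=\pm1$ define
$$\kappa_t^\theta(d)=t\,\frac{e^{-td}+\theta e^{-t(1-d)}}{2(1-\theta e^{-t})},\qquad
q_t^\theta(\sigma)=\frac14\Big(1-\iint_{[0,1]^2}\sigma(u)\sigma(v)\kappa_t^\theta(|u-v|)\,du\,dv\Big),$$
$$F_\theta(t,x)=\sum_{k\ge1,\ (-1)^k=\theta}(-t\Delta)^k\int_{\mathcal S_k}\exp\Big(-\varepsilon t\int_0^1\sigma-x\,q_t^\theta(\sigma)\Big)d\sigma .$$
The function $F_\theta$ is holomorphic in $|t|<\pi$ and entire in $x$. Whenever $\theta=-1$ we assume $\varepsilon=0$.

The next formula is a form of the series in [RW2, R], written with a pair interaction as in [HHL, HS].

**Lemma 5.** For $t>0$,
$$\operatorname{Tr}e^{-tH}=\frac{2\cosh\varepsilon t+F_+(t,\lambda t)}{1-e^{-t}},\qquad \operatorname{Tr}\big(\Pi e^{-tH}\big)=\frac{F_-(t,\lambda t)}{1+e^{-t}}.$$

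*Proof.* For a real step function $f$ on $[0,t]$, let $T_f$ be the propagator of $\partial_u\varphi=-(N+f(u)(a+a^\dagger))\varphi$. Put $e(z)=e^{za^\dagger}e_0$. Then $c(u)e(z(u))$ is a solution if $z'=-z-f$ and $c'=-fzc$. Hence $T_fe(z)=e^{I_0-I_1z}\,e(e^{-t}z-I_2)$, where
$$I_0=\iint_{v<u}e^{v-u}f(u)f(v)\,du\,dv,\qquad I_1=\int_0^t e^{-u}f\,du,\qquad I_2=\int_0^t e^{u-t}f\,du.$$
The formula $\operatorname{Tr}T=\pi^{-1}\int_{\mathbb C} e^{-|z|^2}(e(z),Te(z))\,d^2z$ gives
$$\operatorname{Tr}(\theta^NT_f)=\frac1{1-\theta e^{-t}}\exp\Big(I_0+\frac{\theta I_1I_2}{1-\theta e^{-t}}\Big).$$
For $f(u)=g\sigma(u/t)$ the exponent equals $g^2t-\lambda t\,q^\theta_t(\sigma)$.

Now expand $e^{-tH}$ in the Dyson series in $\Delta\sigma_z$. It converges in trace norm, by Hölder's inequality for Schatten norms. In the eigenbasis of $\sigma_x$, the matrix $\sigma_z$ flips the spin. So only even orders contribute to the first trace, and only odd orders to the second. Inserting the last display proves the lemma. ∎

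We have $\kappa_0^+=1$ and $\kappa_0^-=0$. Fix $t_0\in(0,1]$ such that $|\kappa^\theta_t-\kappa_0^\theta|\le\frac12$ on $[0,1]$ for complex $|t|\le t_0$. Put $\mathcal T=\{|t|\le t_0\}\cup[0,\infty)$.

**Lemma 6.** There are functions $f_k$ $(k\geq1)$ on $\mathcal T$, holomorphic on $|t|\le t_0$ and $O(t^2)$ at $0$, with $|f_k(t)|\le C\langle t\rangle^Ce^{|\varepsilon t|}$, such that for each $M\geq1$
$$\Big|F_+(t,x)-\sum_{1\le k<M}f_k(t)x^{-k}\Big|\le C\langle t\rangle^Ce^{|\varepsilon t|}x^{-M}\qquad(t\in\mathcal T,\ x\ge\langle t\rangle^4).$$
The same estimate holds for $F_-$ with all $f_k$ replaced by $0$. The first coefficients are
$$f_1=2\Delta^2t^2\cosh\varepsilon t,\qquad f_2=\Delta^2t^3\big(2\coth\tfrac t2\,\cosh\varepsilon t-4\varepsilon\sinh\varepsilon t\big)+\Delta^4t^4\cosh\varepsilon t .$$

*Proof.* **Step 1: lower bounds.** For $t>0$, $\kappa_t^\theta(|u-v|)$ is the kernel of $t^2(t^2-\partial^2)^{-1}$ on $[0,1]$. The boundary conditions are periodic for $\theta=1$ and antiperiodic for $\theta=-1$. The eigenvalues are $t^2/(t^2+\pi^2l^2)$, with $l$ even or odd respectively. If $r$ is the measure of $\{\sigma=1\}$, Parseval's identity gives
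$$q_t^+(\sigma)\ge\frac{r(1-r)}{1+t^2},\qquad q_t^-(\sigma)\ge\frac1{4(1+t^2)}.\tag{4}$$

Put $b(t)=1/(8\langle t\rangle^2)$. By (4) and the choice of $t_0$, we have $\Re q_t^-\ge b(t)$ on $\mathcal T$. Hence $|F_-|\le2e^{\Delta|t|-b(t)x}$. For $x\ge\langle t\rangle^4$ this is at most $Ce^{-b(t)x/2}$, which proves the claim for $F_-$.

**Step 2: coordinates.** Regard $\sigma\in\mathcal S_{2m}$ as a function on $\mathbb R/\mathbb Z$. The integrand of $F_+$ is rotation invariant, because $\kappa^+_t(d)=\kappa^+_t(1-d)$.

Mark one of the $m$ arcs of $\{\sigma=1\}$ and rotate it to start at $0$. Write the lengths of the successive arcs and gaps as
$$r\alpha_1,\ (1-r)\beta_1,\ \dots,\ r\alpha_m,\ (1-r)\beta_m.$$
Here $\alpha$ and $\beta$ range over the simplex of probability vectors, which has volume $1/(m-1)!$. After the rotation is integrated out, $d\sigma$ becomes $m^{-1}(r(1-r))^{m-1}dr\,d\alpha\,d\beta$.

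Let $\gamma(u)=\beta_1+\dots+\beta_{i-1}$ for $\alpha_1+\dots+\alpha_{i-1}<u<\alpha_1+\dots+\alpha_i$. The map $u\mapsto ru+(1-r)\gamma(u)$ parametrizes $\{\sigma=1\}$. Since $\int_0^1\kappa_t^+=1$,
$$q_t^+=r\,p(t,r),\qquad p(t,r)=1-r\iint_{[0,1]^2}\kappa_t^+\big(r|u-v|+(1-r)|\gamma(u)-\gamma(v)|\big)\,du\,dv.\tag{5}$$
For $t\in\mathcal T$ and $0\le r\le\frac12$, uniformly in $m,\alpha,\beta$,
$$|\partial_r^jp|\le C_j\langle t\rangle^{j+1},\qquad \Re p\ge b(t).\tag{6}$$
The first bound follows by differentiating (5). The second follows from (4) and the choice of $t_0$.

We use the symmetry $\sigma\mapsto-\sigma$ to restrict to $r\le\frac12$. With $h=1/x$ and $r=hy$ this gives
$$F_+(t,x)=\sum_{m\ge1}\frac{(t\Delta)^{2m}h^m}{m}\iint d\alpha\,d\beta\int_0^{x/2}y^{m-1}\Phi_m(h,y)\,dy,\tag{7}$$
$$\Phi_m(h,y)=2(1-hy)^{m-1}\cosh\big(\varepsilon t(1-2hy)\big)\,e^{-y\,p(t,hy)}.$$

**Step 3: Taylor expansion.** By (6), for $0\le hy\le\frac12$,
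$$|\partial_h^j\Phi_m(h,y)|\le C_j\,m^j\langle t\rangle^{2j}(1+y)^{2j}e^{|\varepsilon t|-b(t)y}.\tag{8}$$
In (7), replace $\Phi_m$ by its Taylor polynomial of degree $M-1$ at $h=0$, and then extend the $y$-integral to $\infty$. This produces the terms $h^{m+j}f_{m,j}(t)$, $j<M$, where
$$f_{m,j}(t)=\frac{(t\Delta)^{2m}}{m\,j!}\iint d\alpha\,d\beta\int_0^\infty y^{m-1}\partial_h^j\Phi_m(0,y)\,dy.$$

To bound these terms and the errors, use (8), the inequality $1\le(2hy)^{M-j}$ on $y\ge x/2$, and
$$\int_0^\infty y^{m-1}(1+y)^{2M}e^{-b(t)y}\,dy\le C\langle t\rangle^{4M}(m-1)!\,(16\langle t\rangle^2)^m.$$
We find $|f_{m,j}|\le K_m$, and the total error in the $m$-th term is at most $h^MK_m$, where
$$K_m=C\,\frac{m^M}{m!}\,(16\Delta^2\langle t\rangle^4)^m\langle t\rangle^{6M}e^{|\varepsilon t|},$$
apart from the prefactor $h^m$ in (7), which multiplies this error. Since $h\langle t\rangle^4\le1$, the sum $\sum_m h^{m+M}K_m$ is $O(\langle t\rangle^{6M}e^{|\varepsilon t|}h^M)$.

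For the terms with $m+j\ge M$, use $h^{m+j}\langle t\rangle^{4m}\le h^M\langle t\rangle^{4M}$. Their sum is $O(\langle t\rangle^{10M}e^{|\varepsilon t|}h^M)$. This proves the estimate with $f_k=\sum_{m+j=k}f_{m,j}$.

Finally, $p(t,0)=1$, and for $m=1$ we have $\partial_rp(t,0)=-\frac t2\coth\frac t2$. These values give $f_1$ and $f_2$. ∎

## 3. Proofs of Theorem 1 and Corollary 2

**Large times.** Put $\delta=(\tau-|\varepsilon|)/2$ and $T=\lambda^{1/4}$. For large $\lambda$ we have $\lambda t\ge\langle t\rangle^4$ on $[t_0,T]$. Lemmas 5 and 6 give
$$\operatorname{Tr}e^{-T(H+\tau)}\le CT^Ce^{-2\delta T}\le e^{-\delta T}.$$
Therefore $H+\tau\ge\delta$, and
$$\operatorname{Tr}e^{-t(H+\tau)}\le e^{-\delta t}\qquad(t\ge T).\tag{9}$$

**Mellin transform.** Let $D_+=\zeta_g-\zeta_\infty$ and $D_-=\zeta_g^+-\zeta_g^-$. By Lemma 5, for $\Re s>1$,
$$\Gamma(s)D_\theta(s)=\int_0^\infty t^s\,\Psi(t,\lambda t)\,dt,\qquad \Psi(t,x)=\frac{e^{-\tau t}F_\theta(t,x)}{t(1-\theta e^{-t})}.\tag{10}$$
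The function $\Psi$ is holomorphic at $t=0$; write $\Psi=\sum_jt^j\psi_j(x)$. The integral therefore continues with at most simple poles at negative integers, and $D_\theta$ is entire.

We expand (10) by the method of the singular asymptotics lemma of Brüning and Seeley [BS]. Put $\phi_k(t)=e^{-\tau t}f_k(t)/(t(1-e^{-t}))$ for $\theta=1$, and $\phi_k=0$ for $\theta=-1$. Write $\phi_k=\sum_j\phi_{kj}t^j$ and set
$$R(t,x)=\Psi(t,x)-\sum_{k<M}\phi_k(t)x^{-k},\qquad r_{j,M}(x)=\psi_j(x)-\sum_{k<M}\phi_{kj}x^{-k}.$$

On the circle $|t|=t_0$ we have $|R|\le Cx^{-M}$ for all $x>0$. For $x\ge16$ this is Lemma 6, and for $x\le16$ it holds because $\Psi$ is bounded. Cauchy's estimates and the maximum principle give
$$|r_{j,M}(x)|\le Cx^{-M},\qquad \Big|R(t,x)-\sum_{j<J}t^jr_{j,M}(x)\Big|\le C|t|^Jx^{-M}\quad(|t|\le t_0).\tag{11}$$

For large $\Re s$, the integral in (10) equals
$$\begin{aligned}
&\sum_{k<M}\lambda^{-k}\int_0^\infty t^{s-k}\phi_k(t)\,dt+\sum_{j<J}\lambda^{-s-1-j}\int_0^{\lambda t_0}x^{s+j}r_{j,M}(x)\,dx\\
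&\quad+\int_{t_0}^\infty t^sR(t,\lambda t)\,dt+\int_0^{t_0}t^s\Big(R(t,\lambda t)-\sum_{j<J}t^jr_{j,M}(\lambda t)\Big)dt.
\end{aligned}\tag{12}$$
We continue each of the four terms in $s$.

The third term is entire and locally uniformly $O(\lambda^{-M})$. On $[t_0,T]$ this follows from Lemma 6. On $[T,\infty)$ we have $R(t,\lambda t)=O(e^{-\delta t})$, by (9) and the bounds on $f_k$.

By (11), the fourth term is holomorphic and locally uniformly $O(\lambda^{-M})$ on $\Re s>M-J-1$.

For the second term, let $\widehat\psi_j(z)=\int_0^\infty x^{z-1}\psi_j(x)\,dx$ for $0<\Re z<1$. For every integer $L\geq1$ and $X>0$,
$$\widehat\psi_j(z)=\int_0^Xx^{z-1}\psi_j\,dx-\sum_{k<L}\phi_{kj}\frac{X^{z-k}}{z-k}+\int_X^\infty x^{z-1}r_{j,L}\,dx.$$
Since $\psi_j$ is entire, this continues $\widehat\psi_j$ to $\mathbb C$, with at most simple poles at integers. Taking $L>\max(M,\Re z)$ shows that the continuation of $\int_0^Xx^{z-1}r_{j,M}\,dx$ is
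$$\widehat\psi_j(z)+\sum_{M\le k<L}\phi_{kj}\frac{X^{z-k}}{z-k}-\int_X^\infty x^{z-1}r_{j,L}\,dx=\widehat\psi_j(z)+O(X^{\Re z-M})$$
as $X\to\infty$, locally uniformly off $\mathbb Z$.

Insert $z=s+1+j$ and $X=\lambda t_0$ in (12). This proves an expansion of the form (2) for $D_\theta$ on compact subsets of $\mathbb C\setminus\mathbb Z$, with
$$A_k(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-k}\phi_k(t)\,dt,\qquad B_j(s)=\frac{\widehat\psi_j(s+1+j)}{\Gamma(s)},\tag{13}$$
both understood by continuation.

The factor $1/\Gamma(s)$ removes the poles at integers $s\le0$. The maximum principle on discs of radius $\frac12$ then extends the error bound across these points. At a positive integer $n$, average the expansion over $|s-n|=\frac12$. The left side gives $D_\theta(n)$, and each term gives its constant Laurent coefficient.

**Coefficients for $\theta=1$.** The formulas for $A_1$ and $A_2$ follow from (13), the formula for $f_1$, and
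$$\frac{f_2(t)}{1-e^{-t}}=\sum_{n\ge0}\sum_\pm e^{-t(n\pm\varepsilon)}\big[\Delta^2t^3(2n+1\pm2\varepsilon)+\tfrac12\Delta^4t^4\big].$$

Write $\omega=r(1-r)$. By (5), $q_0^+=\omega$. The higher Taylor coefficients of $q_t^+$ in $t$ are polynomials in $r$ that vanish at $r=0$ and $r=1$. Use the coordinates of Step 2 on $0\le r\le1$ and symmetrize under $r\mapsto1-r$. This shows that $\psi_j$ is a finite linear combination of the functions $\int_0^1\omega^i(x\omega)^le^{-x\omega}dr$ with integers $i,l\ge0$. Their Mellin transforms are
$$\Gamma(z+l)\,\frac{\Gamma(1+i-z)^2}{\Gamma(2+2i-2z)}.\tag{14}$$
Since $F_+$ is even in $t$,
$$\psi_0(x)=\Delta^2\int_0^1e^{-x\omega}dr,\qquad \psi_1=(\tfrac12-\tau)\psi_0.\tag{15}$$
Equations (13)–(15) give $B_0$, $B_1$ and the rationality of $B_j/B_0$.

**Coefficients for $\theta=-1$.** Here $A_k=0$. Since $q_0^-=\frac14$, each $\psi_j$ is a polynomial times $e^{-x/4}$, and $\psi_0=-\Delta e^{-x/4}$. So (13) gives (3). This proves Theorem 1. ∎

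*Proof of Corollary 2.* Parts (a) and (b) follow from (2) and (3), using the maximum principle near positive integers. Note that $B_0$ has no zeros on $\Re s\le-1$.

For (c), differentiate (2) at $s=0$ by Cauchy's formula. Then use $B_0(0)=-2\Delta^2$, $B_0'(0)=0$, $A_1'(0)=-\Delta^2\sum_\pm(\Gamma'/\Gamma)(\tau\pm\varepsilon)$, and Lerch's formula $\zeta'(0,u)=\log(\Gamma(u)/\sqrt{2\pi})$. ∎

*Remark.* Equations (10) and (15) give the exact values
$$D_+(-1)=-\Delta^2,\qquad D_+(-2)=\Delta^2\big(1-2\tau-\tfrac43g^2\big).$$
They agree with (2). For $\varepsilon=0$ they can also be read from Sugiyama's Rabi–Bernoulli polynomials [Su].

## 4. Two lemmas on Laguerre functions

From now on $\varepsilon=0$ and $g\ge g_0$. On $\{\Pi=\pm1\}$, $H$ is unitarily equivalent to $(a^\dagger+g)(a+g)\pm\Delta(-1)^N$. Conjugation by $e^{g(a^\dagger-a)}$ turns this into
$$N\pm\Delta U,\qquad U=e^{2g(a^\dagger-a)}(-1)^N.$$
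The operator $U$ is unitary and self-adjoint. Its matrix entries are classical [CG]: $U_{nn}=(-1)^n\ell_n(\lambda)$ and $|U_{jk}|=|\ell_{jk}(\lambda)|$, where
$$\ell_{jk}(x)=\ell_{kj}(x)=\sqrt{k!/j!}\;x^{(j-k)/2}e^{-x/2}L_k^{(j-k)}(x)\qquad(j\ge k).$$

Put $\nu=j+k+1$ and $\vartheta=x\,\partial_x$. Laguerre orthogonality and Laguerre's equation read
$$\int_0^\infty\ell_{jk}^2\,dx=1,\qquad \vartheta^2\ell_{jk}+\tfrac14P_{jk}\,\ell_{jk}=0,\qquad P_{jk}(x)=2\nu x-x^2-(j-k)^2.\tag{16}$$

**Lemma 7.** If $\lambda\ge4\nu$ or $(j-k)^2\le\lambda\nu/16$, then
$$|U_{jk}|^2\le C\big(|P_{jk}(\lambda)|+\lambda^{4/3}\big)^{-1/2}.$$

*Proof.* The function $u=\sqrt x\,\ell_{jk}$ tends to $0$ at infinity and satisfies $u''+Qu=0$, where
$$Q=\frac{P_{jk}+1}{4x^2}=\frac{(x-x_-)(x_+-x)}{4x^2},\qquad x_\pm=\nu\pm\sqrt{\nu^2+1-(j-k)^2}.$$

Suppose first that $\lambda\ge4\nu$. Beyond $x_+\le3\nu$ the function $u^2$ is convex, hence decreasing. So $1\ge\int_{3\lambda/4}^\lambda u^2x^{-1}dx\ge u(\lambda)^2/4$. Thus $|U_{jk}|^2\le4/\lambda$, which suffices.

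Now let $\lambda<4\nu$. We may assume that $\nu$ is large, since otherwise $|U_{jk}|\le1$ suffices. Then $|j-k|\le\nu/2$, $\ 1.8\nu\le x_+\le3\nu$ and $|x_-|\le\lambda/16$. For $x\ge\lambda':=\min(\lambda,\nu)$ we therefore have $x-x_-\asymp x$.

On $\mathcal I=[\lambda',x_+-\nu^{1/3}]$ make the Liouville–Green substitution $w=Q^{1/4}u$, $d\xi=Q^{1/2}dx$. It gives $w_{\xi\xi}+(1+\chi)w=0$ with $\chi=Q^{-3/4}(Q^{-1/4})''$, and
$$\int_{\mathcal I}|\chi|\,d\xi\le C\int_{\mathcal I}\Big(\frac x{x_+-x}\Big)^{1/2}\big(x^{-2}+(x_+-x)^{-2}\big)dx\le C\big((\nu\lambda')^{-1/2}+1\big)\le C.$$
The energy $\mathcal E=w^2+w_\xi^2$ satisfies $|\mathcal E_\xi|\le|\chi|\mathcal E$. So it varies on $\mathcal I$ by a bounded factor.

On $[\nu,3\nu/2]$ we have $Q\asymp1$ and $|\chi|\le C$. This interval has $\xi$-length $\asymp\nu$, and (16) gives $\int w^2d\xi\le C\nu$ on it. Hence $\int(w^2+w_{\xi\xi}^2)\,d\xi\le C$ on some $\xi$-interval of length one. Sobolev's inequality gives $\mathcal E\le C$ there, and therefore on all of $\mathcal I$.

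It follows that $u^2\le CQ^{-1/2}$ on $\mathcal I$, and that $u^2+\nu^{2/3}u'^2\le C\nu^{1/3}$ at its right endpoint. On $|x-x_+|\le\nu^{1/3}$ we have $|Q|\le C\nu^{-2/3}$, so Gronwall's inequality gives $u^2\le C\nu^{1/3}$ there.

For $x\ge x_++\nu^{1/3}$ we have $-Q\ge c\nu^{-2/3}$. The maximum principle then gives $u^2\le C\nu^{1/3}e^{-c\nu^{-1/3}(x-x_+)}$.

In all three regions we obtain
$$\ell_{jk}(\lambda)^2\le C\big(\lambda|x_+-\lambda|+\lambda\nu^{1/3}\big)^{-1/2}.$$
This proves the lemma, because $|P_{jk}(\lambda)|\le1+C\lambda|x_+-\lambda|$ and $\lambda<4\nu$. ∎

**Lemma 8.** For every $n\ge0$,
$$\sum_{j\ne n}\frac{|U_{jn}|^2}{j-n}=-\ell_n(\lambda)\dot\ell_n(\lambda).$$

*Proof.* Put $u_d=\ell_{n+d,n}^2$ for $d\ge-n$, and $S=\sum_{d\ne0}u_d/d$. The $u_d$ are entire. On compact sets they decay faster than any power of $d$, so the sums below may be differentiated termwise. The norm and the mean number of the vector $e^{\sqrt x(a^\dagger-a)}e_n$ give
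$$\sum_du_d=1,\qquad \sum_dd\,u_d=x.\tag{17}$$

If $\vartheta^2y+\frac14Py=0$, then $y^2$ is annihilated by $\vartheta^3+P\vartheta+\frac12(\vartheta P)$. Define
$$\mathcal L_z=\vartheta^3+\big((4z+2)x-x^2\big)\vartheta+(2z+1)x-x^2.$$
Then (16) gives
$$\mathcal L_nu_d+d\,\big[(2x-d)\vartheta u_d+xu_d\big]=0.$$
By (17), the brackets sum to zero over all $d$. Dividing by $d$ and summing over $d\ne0$ therefore yields $\mathcal L_nS=2x\,\vartheta u_0+xu_0$.

Kummer's equation gives $\mathcal L_z(\ell_z^2)=0$ for all $z$. Differentiating at $z=n$ gives $\mathcal L_n(\ell_n\dot\ell_n)=-(2x\,\vartheta u_0+xu_0)$.

So $S+\ell_n\dot\ell_n$ is an entire function in the kernel of $\mathcal L_n$, and it vanishes at $x=0$. Since $\mathcal L_nx^k=k^3x^k+O(x^{k+1})$, it vanishes identically. ∎

## 5. Proofs of Theorem 3 and Corollary 4

We have $|E_n^\pm-n|\le\Delta$ and $|\ell_n|\le1$, and Lemma 8 gives $|\ell_n\dot\ell_n|\le1$. So we may assume that $\rho$ is large. Then $\mu$ is also large, since $\rho\le\mu^2$.

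**Step 1: weighted bounds.** Let $W=\langle N-n\rangle^{-1/2}$. We claim that
$$|U_{nn}|^2\le\frac C\rho,\qquad \|WUe_n\|^2\le\frac{C\log\rho}\rho,\qquad \|WUW\|\le\frac{C\log\rho}{\sqrt\rho}.\tag{18}$$

Let $I=\{j\ge0:|j-n|\le\rho/8\}$. We first check that Lemma 7 applies to all $j,k\in I$. If $\lambda<4\nu$, then $g^2<\nu$ and $\mu\le n+1+2g^2\le3\nu+\rho/8$. Hence $\rho^2\le3g^2\nu+(g^4+\rho^2)/16$, which gives $\rho^2\le\lambda\nu$. Therefore $(j-k)^2\le\rho^2/16\le\lambda\nu/16$.

Suppose that $j,k\in I$ also satisfy $|j-n|,|k-n|\le\mu/8$. The identity
$$P_{jk}(\lambda)/\lambda=4(n-g^2)+2+2(j+k-2n)-(j-k)^2/\lambda$$
gives $|P_{jk}(\lambda)|/\lambda\ge3\mu-4g^{2/3}-2$. Thus $|P_{jk}(\lambda)|+\lambda^{4/3}\ge c\rho^2$, and
$$|U_{jk}|^2\le C/\rho.\tag{19}$$

If $I$ contains indices with $|j-n|>\mu/8$, then $\mu<\rho$, and hence $\rho<g^2$. In that case fix $k\in I$. On $I$, the quantity $P_{jk}(\lambda)$ increases by at least $\lambda$ when $j$ increases by one. Let $j_*\in I$ minimize its modulus. Then $|P_{jk}(\lambda)|\ge\lambda|j-j_*|/2$, and so
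$$\sum_{j\in I,\ |j-n|>\mu/8}\frac{|U_{jk}|^2}{\langle j-n\rangle}\le\frac Cg\sum_{j\in\mathbb Z}\frac1{(\mu+|j-n|)\langle j-j_*\rangle^{1/2}}\le\frac C{g\sqrt\mu}=\frac C\rho.\tag{20}$$
For the second inequality, sum directly over $|j-j_*|\le\mu$, and use Hölder's inequality with exponents $4/3$ and $4$ on the rest.

By (19), (20) and the symmetry of $|U_{jk}|$,
$$\sum_{j\in I}\frac{|U_{jn}|^2}{\langle j-n\rangle}\le\frac{C\log\rho}\rho,\qquad \sum_{j,k\in I}\frac{|U_{jk}|^2}{\langle j-n\rangle\langle k-n\rangle}\le\frac{C\log^2\rho}\rho.$$
The second sum is the squared Hilbert–Schmidt norm of the block of $WUW$ on $I$. Outside $I$ we have $W\le(8/\rho)^{1/2}$, and $\|U\|=1$. This proves (18).

**Step 2: locating the eigenvalue.** Put $V=\pm\Delta U$, $B=WVW$, $\eta=\|B\|$, $v=WVe_n$ and $E=E_n^\pm$. By (18) we may assume $\eta\le\frac18$. As quadratic forms,
$$N-\eta\langle N-n\rangle\le N+V\le N+\eta\langle N-n\rangle.$$
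The sequences $j\mapsto j\pm\eta\langle j-n\rangle$ are increasing. The min–max principle therefore gives $|E-n|\le\eta$.

**Step 3: Schur complement.** Let $G$ be the diagonal operator with $G_{nn}=0$ and $G_{jj}=\langle j-n\rangle/(j-E)$ for $j\ne n$. Then $\|G\|\le3$.

Let $\varphi$ be an eigenvector for $E$, with $n$-th component $\varphi_n$, and put $f=WV\varphi$. The components $j\ne n$ of the eigenvalue equation say that $\varphi=\varphi_ne_n-WGf$. Hence $(1+BG)f=\varphi_nv$. Since $\|BG\|\le\frac38$, we must have $\varphi_n\ne0$, and we normalize $\varphi_n=1$. The $n$-th component of the equation now gives
$$E-n=V_{nn}-\big(v,\,G(1+BG)^{-1}v\big)=V_{nn}-\sum_{j\ne n}\frac{|V_{jn}|^2}{j-n}+O(\eta\|v\|^2).$$
In the last step we used $|E-n|\le\eta$ to replace $j-E$ by $j-n$.

By (18), $\eta\|v\|^2=O(\rho^{-3/2}\log^2\rho)$. Lemma 8 evaluates the sum and also shows that $|\ell_n\dot\ell_n|\le2\|WUe_n\|^2$. This proves Theorem 3. ∎

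*Proof of Corollary 4.* (a) Since $\rho\ge g^{4/3}$, Theorem 3 gives
$$\sup_n|E_n^\pm-n|=\Delta\sup_n|\ell_n(\lambda)|+O(g^{-4/3}\log g).$$
For $|n-g^2|\ge Kg^{2/3}$ it also gives $|\ell_n(\lambda)|\le CK^{-1/4}g^{-2/3}$.

For the remaining $n$ we use the Plancherel–Rotach formula [Sz, Theorem 8.22.8]. It states that, uniformly for bounded $y$,
$$\ell_n\big(4n+2+2(2n)^{1/3}y\big)=(-1)^n(2n)^{-1/3}\big(\operatorname{Ai}(y)+o(1)\big).$$
The values of $y$ at which the argument equals $\lambda$ have spacing $O(g^{-2/3})$. In the limit they fill the interval $|y|\le2^{2/3}K$. Let $g\to\infty$ and then $K\to\infty$.

(b) For fixed $g$ we have $\rho\asymp\sqrt n$. Fejér's formula [Sz, Theorem 8.22.1] states that
$$\ell_n(\lambda)=\pi^{-1/2}(n\lambda)^{-1/4}\cos\big(2\sqrt{n\lambda}-\pi/4\big)+O(n^{-3/4}).$$
It remains to bound $\dot\ell_n(\lambda)$. The power series of the Bessel function $J_0$ and Kummer's transformation give
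$$\ell_z(\lambda)=\frac{e^{\lambda/2}}{\Gamma(z+1)}\int_0^\infty e^{-y}y^zJ_0\big(2\sqrt{\lambda y}\big)\,dy .$$
Hence $\dot\ell_n(\lambda)=e^{\lambda/2}\operatorname{Cov}\big(\log Y,\,J_0(2\sqrt{\lambda Y})\big)$, where $Y$ has density $e^{-y}y^n/n!$.

Now $\operatorname{Var}(\log Y)=\sum_{k>n}k^{-2}\le1/n$, and $\mathbb E\,J_0(2\sqrt{\lambda Y})^2\le C\,\mathbb E\,Y^{-1/2}=O(n^{-1/2})$. By Cauchy–Schwarz, $\dot\ell_n(\lambda)=O(n^{-3/4})$. So $\ell_n\dot\ell_n=O(1/n)$, and Theorem 3 gives the claim. ∎
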